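\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EQ}{\mathsf E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\Sh}{\widehat S}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\NDP}{\mathrm{NDP}}
\newcommand{\Rl}{R^{\mathrm{loc}}_k}
\newcommand{\Rd}{R^{\mathrm{det}}_k}

\begin{document}

\title{Distillation in $k$ Steps: Exact Risks for Adaptive Sparse Detection and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector of length $p$ with $s$ non-zero entries, each at least $\mu$, is measured in Gaussian
noise in $k$ adaptive steps with total precision $p$. The limiting minimax risks of localization
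and detection are determined for every $k$, every $\mu$ and every $s=o(p)$. They are $1-W$ and
$(1-W)^s$, where $W$ is the value of a testing problem for one component. When $k$ is well below
$\log^*(p/s)$, $W$ is asymptotic to $\min\{1,\mu^2/(2\ell_k)\}$, where $\ell_k$ is the $k$-fold
iterated logarithm of $p/s$. When $k$ is well above $\log^*(p/s)$, the risks are $e^{-\mu^2/2}$
and $e^{-s\mu^2/2}$, and further steps do not help. A rank-based variant of Distilled Sensing,
which knows neither $s$ nor $\mu$, comes arbitrarily close to the localization threshold for
every $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When many components are screened for a few active ones, early measurements can guide later ones.
Haupt, Castro and Nowak \cite{HCN} proved that this lowers the required signal amplitude by an
unbounded factor. Their theorem raises two questions: how small can the errors be made, and how
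many rounds of measurement does that take? This paper answers both, with exact constants.

Let $x\in\mathbb R^p$ be an unknown vector with support $S=\{i:x_i\neq0\}$. We study two tasks:
\begin{description}
\item \emph{Localization}: estimate $S$.
\item \emph{Detection}: test the hypothesis $x=0$.
\end{description}
The measurement model is that of \cite{HCN}. In steps $j=1,\dots,k$ we observe
\begin{equation}\label{eq:model}
y_{i,j}=x_i+\gamma_{i,j}^{-1/2}w_{i,j},\qquad i=1,\dots,p,
\end{equation}
where the $w_{i,j}$ are independent $\mathcal N(0,1)$ variables. The precisions
$\gamma_{i,j}\ge0$ may depend on all earlier steps and on auxiliary randomness, and precision zero
means no observation. On every sample path they must satisfy
\begin{equation}\label{eq:budget}
\sum_{j=1}^k\sum_{i=1}^p\gamma_{i,j}\le p .
\end{equation}
A general budget $R$ is covered by replacing each squared amplitude $\mu^2$ below with
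$\mu^2R/p$.

The closest earlier work on this model is \cite{HCN} and the lower bounds of Castro \cite{Castro},
both recalled in Section~\ref{sec:review}. Castro and T\'anczos \cite{CT} obtained near-optimal
detection guarantees in a related model by testing randomly chosen components sequentially.
Malloy and Nowak \cite{MN} found the threshold for exact support recovery by coordinate-wise
procedures, with a budget in expectation and a growing number of steps. Xing and Fellouris
\cite{XF} constructed multistage tests that are optimal when both error probabilities vanish.
Iterated logarithms and $\log^*$ round complexities are known from the problem of finding the most
biased coins. They were established by Agarwal, Agarwal, Assadi and Khanna \cite{AAAK}; see also
\cite{JSXC}, and \cite{PY} for pooled measurements. Those results give orders of magnitude rather
than constants. An exact limiting localization risk is known for the uniform non-adaptive design
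\cite{ACR}.

Our main contribution is a formula for both minimax risks that holds for all $k$, all amplitudes
and all sparsity levels $s=o(p)$. The lower bounds apply to arbitrary procedures, coordinate-wise
or not, and the matching procedures obey the hard constraint \eqref{eq:budget}. We also give a
procedure that needs no knowledge of the signal. It has the guarantees of \cite{HCN} with
$\log^*p$ steps instead of about $\log_2\log p$, and it detects much weaker signals.

Section~\ref{sec:review} defines the risks and reviews the known limits.
Section~\ref{sec:main} states the results, Section~\ref{sec:analysis} proves them, and
Section~\ref{sec:conclusion} lists what remains open. The appendix contains two auxiliary lemmas.

\section{Review of Known Limits for Localization and Detection}\label{sec:review}

Let $\mathcal X(s,\mu)$ be the set of vectors with exactly $s\ge1$ non-zero entries, each at least
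$\mu>0$. Throughout,
\[
N=p/s,\qquad \theta=\mu^2/2 .
\]

\begin{definition}
The false-discovery and non-discovery proportions of an estimator $\Sh$ are
$\FDP=|\Sh\setminus S|/|\Sh|$ and $\NDP=|S\setminus\Sh|/|S|$, with $0/0=0$. The minimax risks are
\[
\Rl=\inf\sup_{x\in\mathcal X(s,\mu)}\E_x[\FDP+\NDP],\qquad
\Rd=\inf\Big\{\PP_0(\text{reject})+\sup_{x\in\mathcal X(s,\mu)}\PP_x(\text{accept})\Big\},
\]
where the infima run over all $k$-step procedures satisfying \eqref{eq:budget}.
\end{definition}

The case $k=1$ allows random, non-uniform precisions. It is therefore more permissive than the
uniform design of the classical detection theory \cite{IS}.

The following two results are quoted for comparison and are not used in our proofs.

\begin{theorem}[{\cite[Theorem III.1]{HCN}}]\label{thm:HCN}
Let $s=p^{1-\beta}$ with $0<\beta<1$, and let the non-zero entries equal $\mu$. Distilled Sensing,
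run for $\lceil\log_2\log p\rceil+2$ steps, makes $\FDP$ and $\NDP$ tend to zero in probability if
$\mu\to\infty$. Its detection errors tend to zero if $\mu$ exceeds a certain constant.
\end{theorem}

\begin{theorem}[\cite{Castro}]\label{thm:Castro}
Every procedure has detection risk at least $\frac12e^{-s\mu^2/2}$. If $s>\log\log\log p$ and
$s\mu^2>32\log\log\log p$, some procedure has detection risk tending to zero.
\end{theorem}

Castro asks whether this gap can be closed. He also shows that $\mu\to\infty$ is necessary for
localization when the support size may be $s-1$, $s$ or $s+1$. His lower bounds do not depend on
the number of steps.

To describe that dependence, put
\[
\ell_0(N)=N,\qquad \ell_{j+1}(N)=\max\{1,\log\ell_j(N)\},\qquad
\log^*N=\min\{j:\ell_j(N)=1\}.
\]
Note that $\ell_k(N)\to\infty$ exactly when $k-\log^*N\to-\infty$.

\section{Main Results: Localization and Detection in $k$ Steps}\label{sec:main}

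Suppose a component $x_i=a\mu$ is measured with precision $\gamma$, and put $t=\theta\gamma$. The
log-likelihood ratio of amplitude $\mu$ against amplitude $0$ is $Z=\gamma\mu y-t$, and it has law
$\mathcal N((2a-1)t,2t)$. This leads to a problem about a single component.

\begin{definition}
A \emph{$k$-step rule} chooses lengths $t_1,\dots,t_k\ge0$ in turn, each as a function of the
earlier observations and of auxiliary randomness. At step $j$ it observes
$Z_j\sim\mathcal N((2a-1)t_j,2t_j)$. Write $\Q_a$ and $\EQ_a$ for the resulting law and
expectation, and set $T=\sum_jt_j$, $L_j=e^{Z_1+\dots+Z_j}$ and $L=L_k$. For $K>1$ define
\[
W_k(K,\theta)=\sup\{\Q_1(L\ge K):\ \text{$k$-step rules with }\EQ_0T\le\theta\}.
\]
\end{definition}

\begin{theorem}\label{thm:risk}
Let $W=W_k(N,\theta)$. As $N=p/s\to\infty$, uniformly in $k$, $s$ and $\mu$,
\[
\Rl=1-W+o(1),\qquad \Rd=(1-W)^s+o(1).
\]
The same holds if all non-zero entries are required to equal $\mu$.
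\end{theorem}

Thus an optimal procedure behaves as if it found each non-zero component independently with
probability $W$. Coordinating the measurements of different components gains nothing in the limit.
The next theorem evaluates $W$.

\begin{theorem}\label{thm:value}
Let $N\to\infty$, let $k\ge1$ and $\theta>0$ vary arbitrarily with $N$, and let
$W=W_k(N,\theta)$.
\begin{enumerate}
\item[(a)] If $k-\log^*N\to-\infty$, then $W\sim\min\{1,\theta/\ell_k(N)\}$.
\item[(b)] If $k-\log^*N\to+\infty$, then $W\sim1-e^{-\theta}$.
\item[(c)] If $k-\log^*N$ is bounded, then $W\asymp\min\{1,\theta\}$, and $W\to1$ if and only if
$\theta\to\infty$. For fixed $\theta$, $\limsup W<1-e^{-\theta}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $s=o(p)$, and let $k$ and $\mu$ vary arbitrarily with $p$.
\begin{enumerate}
\item[(i)] $\Rl\to0$ if and only if $\mu\to\infty$ and $\liminf\mu^2/(2\ell_k(p/s))\ge1$.
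\item[(ii)] If $s\to\infty$, then $\Rd\to0$ if and only if $s\mu^2/\ell_k(p/s)\to\infty$. If $s$ is
bounded, the criterion is that of (i).
\item[(iii)] If $k-\log^*(p/s)\to\infty$, then
\[
\Rl=e^{-\mu^2/2}+o(1),\qquad \Rd=e^{-s\mu^2/2}+o(1).
\]
For fixed $\mu$, $\Rl\to e^{-\mu^2/2}$ holds only under this condition on $k$.
\end{enumerate}
\end{corollary}

So the localization threshold is $\sqrt{2\log N}$ for one step, $\sqrt{2\log\log N}$ for two, and
so on. Part (iii) closes the gap in Theorem~\ref{thm:Castro}: the triple logarithm disappears, and
the factor $\frac12$ in the lower bound becomes $1$.

The procedures behind Theorem~\ref{thm:risk} use $s$ and $\mu$, whereas Distilled Sensing does not.
Algorithm~\ref{alg:RD} removes this requirement. It allocates precision by rank through
\[
h(u)=\frac{2}{u\log^2(e^2/u)},\qquad 0<u\le1 .
\]
This function is decreasing and has integral $1$. Hence $\sum_{r=1}^ph(r/p)\le p$, and
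\eqref{eq:budget} holds. Allocating effort as a function of earlier evidence goes back at least to
\cite{BRH}, and the selection rule is of Benjamini--Hochberg type \cite{BH}.

\begin{algorithm}[t]
\KwIn{number of steps $k$; parameter $\delta\in(0,1/5]$}
Set $\gamma_{i,1}=1-\delta$ for all $i$\;
\For{$j=1$ \KwTo $k$}{
Observe $y_{i,j}$ and put $z_{i,j}=\sqrt{\gamma_{i,j}}\,y_{i,j}$\;
Let $r_{i,j}$ be the rank of $z_{i,j}$ among $z_{1,j},\dots,z_{p,j}$, the largest having rank $1$\;
Set $\gamma_{i,j+1}=\delta\,2^{-j}h(r_{i,j}/p)$\;
}
Put $z_i^*=\max_{j\le k}(z_{i,j}-j)$ and $B(n)=p\,e^{-(1-\delta)n^2/2}$\;
Let $\hat n$ be the least integer $n\ge1$ with $|\{i:z_i^*\ge n\}|\ge B(n)$\;
\KwOut{$\Sh=\{i:z_i^*\ge\hat n\}$, or $\Sh=\emptyset$ if there is no such $n$}
\caption{Rank Distillation.}\label{alg:RD}
\end{algorithm}

\begin{theorem}\label{thm:agnostic}
Fix $\delta\in(0,1/5]$, let $k=k(p)\ge1$ be arbitrary, and let $\Sh$ be the output of
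Algorithm~\ref{alg:RD}. As $p\to\infty$:
\begin{enumerate}
\item[(i)] If $x\in\mathcal X(s,\mu)$ with $s=o(p)$, $\mu\to\infty$ and
$\mu^2\ge(2+10\delta)\ell_k(p/s)$, then $\FDP$ and $\NDP$ tend to zero in probability.
\item[(ii)] If $x=0$, then $\PP(\Sh=\emptyset)\to1$. If $k\ge2$ and $x\in\mathcal X(s,\mu)$ with
$s\mu^2/\log^3p\to\infty$, then $\PP(\Sh=\emptyset)\to0$.
\end{enumerate}
\end{theorem}

With $k=\log^*p$, part (i) needs only $\mu\to\infty$ and $s=o(p)$. In the setting of
Theorem~\ref{thm:HCN}, Corollary~\ref{cor:main}(i) shows that no procedure localizes for every
$\mu\to\infty$ unless $k\ge\log^*p-O(1)$. In the same setting, part (ii) lowers the detectable
amplitude from a constant to $p^{-(1-\beta)/2}\log^2p$, using two steps.

\section{Analysis}\label{sec:analysis}

We first prove three lemmas about rules, and then the theorems in the order stated.

\subsection{One Component: Accumulating and Confirming Evidence}

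The sequence $(L_j)$ is a $\Q_0$-martingale, and $L=d\Q_1/d\Q_0$. So for every event $D$,
\begin{equation}\label{eq:com}
\Q_1(D)\le\Q_1(L\ge K)+K\Q_0(D),\qquad \Q_0(L\ge K)\le\Q_1(L\ge K)/K .
\end{equation}
Let $\phi(l)=l-1-\log l\ge0$. If $\EQ_0T<\infty$, then
\begin{equation}\label{eq:wald}
\EQ_0\phi(L)=-\EQ_0\log L=\EQ_0T .
\end{equation}
Since $\phi(l)\ge l/2$ for $l\ge6$, it follows that
\begin{equation}\label{eq:2theta}
W_k(K,\theta)\le2\theta\qquad(K\ge6).
\end{equation}
A random choice between rules is a rule. Hence $W_k(K,\cdot)$ is concave and non-decreasing, and
\begin{equation}\label{eq:thin}
W_k(K,c\theta)\ge c\,W_k(K,\theta)\qquad(0\le c\le1).
\end{equation}
For a step of given length $t$, the Markov and Chebyshev inequalities give
\begin{equation}\label{eq:step}
\Q_0(Z\ge b)\le e^{-b},\qquad \Q_1(|Z-t|\ge d)\le2t/d^2 .
\end{equation}
Finally, an observation $Z$ of length $t+t'$ can be \emph{split} into independent observations of
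lengths $t$ and $t'$ without knowing $a$. Take $Z'=tZ/(t+t')+G$ and $Z-Z'$, where
$G\sim\mathcal N(0,2tt'/(t+t'))$ is auxiliary noise.

The first two lemmas sharpen, in this model, the tower construction of \cite{AAAK} and the
round-by-round converse arguments of \cite{AAAK,PY}.

\begin{lemma}\label{lem:tower}
If $u\ge\max\{4,\ell_k(K)\}$, there is a $k$-step rule with
\[
\Q_1(L\ge K)\ge1-8u^{-1/3},\qquad \EQ_0T\le u+u^{2/3}+4\le3u .
\]
\end{lemma}

\begin{proof}
Let $b_1=u$ and $b_{j+1}=e^{b_j}$, so that $b_k\ge\log K$ and $b_{j+1}\ge8b_j$. Use
$t_j=b_j+b_j^{2/3}$, and stop at the first $j$ with $Z_j<b_j$. If there is no such $j$, then
$L\ge K$. By \eqref{eq:step}, the $\Q_1$-probability that there is one is at most
$\sum_j4b_j^{-1/3}\le8u^{-1/3}$. Under $\Q_0$, step $j\ge2$ is reached with probability at most
$e^{-b_1-\dots-b_{j-1}}=1/(b_2\cdots b_j)$. It therefore contributes at most
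$2/(b_2\cdots b_{j-1})\le2\cdot2^{-(j-2)}$ to $\EQ_0T$.
\end{proof}

Take $u=\max\{16^3,\ell_k(K)\}$ and apply \eqref{eq:thin}. For an absolute constant $c_0>0$ we
obtain
\begin{equation}\label{eq:crude}
W_k(K,\theta)\ge c_0\min\{1,\theta/\ell_k(K)\}\ge c_0\min\{1,\theta/\log K\}\qquad(K\ge e).
\end{equation}

\begin{lemma}\label{lem:converse}
If $\ell=\ell_k(K)\ge25$, every $k$-step rule satisfies
$\Q_1(L\ge K)\le\EQ_0T/(\ell-3\sqrt\ell)$.
\end{lemma}

\begin{proof}
Put $u_1=u=\ell-3\sqrt\ell\ge10$, $b_j=u_j+\sqrt{2u_j}$ and $u_{j+1}=u_je^{b_j}$. Then
\[
\log(2u_{j+1})=u_j+\sqrt{2u_j}+\log(2u_j)\le u_j+3\sqrt{u_j}.
\]
The right side is at most $\ell$ for $j=1$, and at most $2u_j$ for every $j$. By induction
$2u_{j+1}\le\ell_{k-j}(K)$, so $e^{b_1+\dots+b_k}=u_{k+1}/u\le K$.

On $\{L\ge K\}$ there is thus a first $j$ with $Z_j\ge b_j$, and for this $j$ we have
$L_{j-1}\le u_j/u$. Given the past, $Z_j\ge b_j$ has $\Q_1$-probability at most $t_j/u_j$. This is
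trivial if $t_j\ge u_j$, and follows from \eqref{eq:step} otherwise. Since $t_j$ is determined
before step $j$,
\[
\Q_1(L\ge K)\le\sum_{j=1}^k\EQ_0\Big[L_{j-1}\1\{L_{j-1}\le u_j/u\}\frac{t_j}{u_j}\Big]
\le\frac{\EQ_0T}{u}. \qedhere
\]
\end{proof}

The third lemma shows that a nearly optimal rule can be given bounded length and far fewer false
alarms without adding a step.

\begin{lemma}\label{lem:confirm}
Fix $\delta\in(0,1/5)$. For $K\ge K_0(\delta)$ and all $k$ and $\theta>0$, there are a $k$-step
rule and an event $D$ such that, with $W=W_k(K,\theta)$,
\[
T\le2\log^2K,\qquad \EQ_0T\le(1-\delta)\theta,\qquad \Q_0(D)\le WK^{-1-\delta/9},\qquad
\inf_{a\ge1}\Q_a(D)\ge(1-4\delta)W .
\]
\end{lemma}

\begin{proof}
Start from a rule with $\EQ_0T\le\theta$ and $\Q_1(L\ge K)\ge(1-\delta/2)W$. Put
$b=\frac14\log K$ and $H=\log^2K$. All $o(\cdot)$ terms refer to $K\to\infty$ and are uniform in
$k$ and $\theta$.

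We first show that the rule rarely succeeds quickly. Realize the $Z_j$ as consecutive increments
of a Brownian motion $X$ with drift $2a-1$ and variance $2$ per unit time. Then $T$ is a stopping
time for the filtration generated by $X$ and the auxiliary randomness. Let $\sigma$ be the first
time that $e^X=6$. Optional stopping gives
\[
\phi(6)\,\Q_0(\sigma\le T)\le\EQ_0\phi(e^{X(\sigma\wedge T)})=\EQ_0[\sigma\wedge T]\le\theta ,
\]
so $\Q_1(\sigma\le T)=6\Q_0(\sigma\le T)\le2\theta$. Under $\Q_1$ the process $e^{X(t)-2t}$ is a
martingale. By the strong Markov property and the maximal inequality, $X$ rises by $\log(K/6)$
within time $b$ after $\sigma$ with conditional probability at most $6e^{2b}/K$. Using
\eqref{eq:crude},
\begin{equation}\label{eq:quick}
\Q_1(L\ge K,\ T\le b)\le12\min\{1,\theta\}K^{-1/2}=o(W).
\end{equation}

Now cut the rule off at total length $H$, and write $\widetilde T=T\wedge H$. Lengthen each step by
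the factor $1+\delta$ and split it into parts of lengths $t_j$ and $\delta t_j$. Only the first
parts drive the rule, and $T$ and $L$ continue to refer to them. Given the first parts, the sum $Y$
of the second parts has law $\mathcal N((2a-1)\delta\widetilde T,2\delta\widetilde T)$. Define
\[
A=\{T\ge H\}\cup\{b<T<H,\ L\ge K\},\qquad D=A\cap\{Y\ge\delta\widetilde T/2\}.
\]
By \eqref{eq:quick} and \eqref{eq:step},
\[
\Q_1(D)\ge\Big(1-\frac8{\delta b}\Big)\Q_1(A)\ge(1-\delta/2-o(1))W .
\]
By \eqref{eq:com}, \eqref{eq:step} and \eqref{eq:crude}, for large $K$,
\[
\Q_0(D)\le\frac WKe^{-\delta b/2}+\min\{1,\theta/H\}e^{-\delta H/2}\le2WK^{-1-\delta/8}.
\]
The new rule has length at most $(1+\delta)H$, and mean length at most $(1+\delta)\theta$ under
$\Q_0$. Run it with probability $(1-2\delta)/(1+\delta)\ge1-3\delta$, and otherwise do nothing.
For large $K$ all four required bounds then hold with room to spare, the last one for $a=1$.
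Lemma~\ref{lem:monotone}, with $\varepsilon$ small enough, extends it to all $a\ge1$.
\end{proof}

Applying \eqref{eq:com} to this rule with threshold $K^{1+\delta/10}$ gives
$W_k(K^{1+\delta/10},\theta)\ge(1-5\delta)W_k(K,\theta)$ for large $K$. Since $W_k$ is
non-increasing in $K$ and $\delta$ is arbitrary,
\begin{equation}\label{eq:stable}
W_k(N/\log^3N,\theta)\sim W_k(N,\theta)\qquad\text{uniformly in $k$ and $\theta$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:risk}}

We use the elementary bound
\begin{equation}\label{eq:power}
0\le(1-q)^s-(1-q')^s\le(q'-q)/q\qquad(0<q\le q'\le1),
\end{equation}
which follows from $sq(1-q)^{s-1}\le1$.

For detection we may assume $s\theta\le\log^2N$. Indeed, at $s\theta=\log^2N$,
Lemma~\ref{lem:tower} with $u=\log N$ and \eqref{eq:thin} give
$W\ge(1-o(1))\min\{1,(\log N)/(3s)\}$, so $(1-W)^s\to0$. Both $\Rd$ and $(1-W)^s$ are
non-increasing in $\mu$, so the result at this value implies it for all larger values.

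\textbf{Case 1 -- Upper bounds:}
Fix $\delta$ and put $H=2\log^2N$ and $q=(1-4\delta)W$. Run the rule of Lemma~\ref{lem:confirm},
with $K=N$, independently on every component. Abort if the next step would violate
\eqref{eq:budget}. Let $T_i$ and $D_i$ be the lengths and events of the run without aborting. An
abort requires $\sum_iT_i>p\theta$. The sum over the zero components has mean at most
$(1-\delta)p\theta$ and variance at most $Hp\theta$. Hence
\begin{equation}\label{eq:abort}
\PP_x\Big(\sum_{i\notin S}T_i>(1-\delta/2)p\theta\Big)\le\frac{4H}{\delta^2p\theta}.
\end{equation}

For localization, output $\{i:D_i\text{ occurs}\}$, or $\emptyset$ after an abort. We may assume
$\theta\ge N^{-1/2}$, since otherwise $W\to0$ by \eqref{eq:2theta} and $\Rl\le1$ suffices. Then
$\sum_{i\in S}T_i\le sH=o(p\theta)$, so by \eqref{eq:abort} an abort has probability $o(1)$. In the
run without aborting, the numbers $U$ of true and $V$ of false discoveries are independent. Also
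$U$ is stochastically at least $\mathrm{Bin}(s,q)$, and $\E V\le sWN^{-\delta/9}$. Therefore
$\E\,\NDP\le1-q$ and
\[
\E\,\FDP\le\E V\cdot\E\frac1{1+U}\le\frac{sWN^{-\delta/9}}{(s+1)q}=o(1).
\]
Thus $\Rl\le1-W+4\delta+o(1)$.

For detection, reject if some $D_i$ occurs or if the run aborts. We may assume
$s\theta\ge N^{-1/2}$, since otherwise $(1-W)^s\to1$. Then $p\theta\ge\sqrt N$. By
\eqref{eq:abort} and \eqref{eq:2theta}, the false alarm probability is at most
$o(1)+2s\theta N^{-\delta/9}=o(1)$. By \eqref{eq:power}, the miss probability is at most
$(1-q)^s\le(1-W)^s+4\delta/(1-4\delta)$. Letting $\delta\to0$ proves both upper bounds.

For the lower bounds, put $K=N/\log^3N$ and let $\PP_S$ be the law when $x=\mu\1_S$. Fix a
procedure, a set $S'$ and an index $i\notin S'$. The components other than $i$ have the same means
under $\PP_{S'}$ and $\PP_{S'\cup\{i\}}$, so their measurements can be simulated from auxiliary
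randomness. The procedure therefore acts on component $i$ as a $k$-step rule, with
$\Q_0=\PP_{S'}$ and $\Q_1=\PP_{S'\cup\{i\}}$. The mean lengths
$\theta_i=\theta\,\E_{S'}\sum_j\gamma_{i,j}$ of these rules satisfy
$\sum_{i\notin S'}\theta_i\le p\theta$.

\textbf{Case 2 -- Lower bound for localization:}
Let $\Sh'=\Sh$ if $|\Sh|\le s\log N$, and $\Sh'=\emptyset$ otherwise (compare the
sparsity-preserving procedures of \cite{ACR}). In the second case $\FDP(\Sh)\ge1-1/\log N$. So in
both cases
\[
\FDP(\Sh)+\NDP(\Sh)\ge\NDP(\Sh')-1/\log N .
\]
Let $|S'|=s-1$. By \eqref{eq:com},
\[
\PP_{S'\cup\{i\}}(i\in\Sh')\le W_k(K,\theta_i)+K\,\PP_{S'}(i\in\Sh').
\]
Average over the $p-s+1$ indices $i\notin S'$. By concavity, \eqref{eq:thin} and
\eqref{eq:stable}, the average is at most
\[
\frac N{N-1}W_k(K,\theta)+\frac{K\log N}{N-1}=W+o(1).
\]
Now average over $S'$. The pair $(S'\cup\{i\},i)$ is a uniformly random $s$-set with a uniformly
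random element. So the average of $\E_S\,\NDP(\Sh')$ over all $s$-sets is at least $1-W-o(1)$.

\textbf{Case 3 -- Lower bound for detection:}
Take $S'=\emptyset$, and let all expectations be under $x=0$. Let $L_{i,j}$ be the likelihood ratio
of component $i$ after $j$ steps. Then $d\PP_S/d\PP_\emptyset=\prod_{i\in S}L_{i,k}$. For a vector
$M$, let $e_s(M)$ be the average of $\prod_{i\in S}M_i$ over all $s$-sets $S$. We truncate the
likelihood ratios, as in the non-adaptive theory \cite{IS}:
\[
M_{i,j}=L_{i,j}\1\Big\{\max_{j'\le j}L_{i,j'}<K\Big\},\qquad M_i=M_{i,k},\qquad
\bar M=\frac1p\sum_iM_i .
\]
By the Neyman--Pearson lemma for the uniform prior on $S$, the risk of the procedure is at least
$\E\min\{1,e_s(M)\}$.

Let $L_i'$ be the final likelihood ratio of rule $i$ when it is stopped as soon as
$L_{i,j}\ge K$. Then $M_i=L_i'\1\{L_i'<K\}$, so
\begin{equation}\label{eq:m1}
1-\E M_i=\Q_1(L_i'\ge K)\le W_k(K,\theta_i)\le2\theta_i .
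\end{equation}
We have $\phi(l)\ge(l-1)^2/(2K)$ for $l\le K$, and $\phi(l)\ge1$ for $l\ge K$. So
\eqref{eq:wald} gives
\begin{equation}\label{eq:m2}
\E(M_i-1)^2\le2K\,\E\phi(L_i')\le2K\theta_i .
\end{equation}

Next we show that $\bar M$ cannot be much larger than $1$. Let $\mathcal F_j$ be generated by the
auxiliary randomness and the first $j$ steps, and put
$d_{i,j}=M_{i,j}-\E[M_{i,j}\mid\mathcal F_{j-1}]$. These variables are orthogonal, because given
$\mathcal F_{j-1}$ they are centered and independent over $i$. Each $(M_{i,j})_j$ is a
supermartingale that starts at $1$ and takes values in $[0,K]$. Hence
$\bar M-1\le p^{-1}\sum_{i,j}d_{i,j}$, and
\begin{align*}
\sum_j\E d_{i,j}^2
&\le\sum_j\E\Big[M_{i,j}^2-M_{i,j-1}^2+2K\big(M_{i,j-1}-\E[M_{i,j}\mid\mathcal F_{j-1}]\big)\Big]\\
&=\E M_i^2-1+2K(1-\E M_i)\ \le\ 6K\theta_i ,
\end{align*}
by \eqref{eq:m1} and \eqref{eq:m2}. So $\E(\bar M-1)_+\le\sqrt{6K\theta/p}$. With \eqref{eq:m1}
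and concavity, this yields
\[
\E\min\{1,\bar M\}\ge1-W_k(K,\theta)-\sqrt{6K\theta/p}.
\]
Put $\eta=s^2K\theta/p=s\theta/\log^3N$, which is at most $1/\log N$. Lemma~\ref{lem:symmetric},
\eqref{eq:m2} and Jensen's inequality give
\[
\E\min\{1,e_s(M)\}\ge\big(\E\min\{1,\bar M\}\big)^s-6\eta
\ge\big(1-W_k(K,\theta)\big)^s-\sqrt{6\eta}-6\eta .
\]
By \eqref{eq:stable} and \eqref{eq:power}, the right side is $(1-W)^s-o(1)$.

Both lower bounds used only vectors whose non-zero entries equal $\mu$. This completes the proof.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:value} and Corollary~\ref{cor:main}}

\textbf{Part (a):}
The upper bound is Lemma~\ref{lem:converse}. The lower bound follows from Lemma~\ref{lem:tower}
with $u=\ell_k(N)$, together with \eqref{eq:thin}.

\textbf{Part (b):}
Take any rule with $\EQ_0T\le\theta$, and let $q=\Q_1(L\ge N)>0$ and
$\alpha=\Q_0(L\ge N)\le q/N$. By \eqref{eq:wald} and data processing,
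\[
\theta\ge\alpha\log\frac\alpha q+(1-\alpha)\log\frac{1-\alpha}{1-q}.
\]
The right side is decreasing in $\alpha\le q$, so we may set $\alpha=q/N$. Using
$(1-\alpha)\log(1-\alpha)\ge-\alpha$ and $q\le\log\frac1{1-q}$, we obtain
\[
\theta\ge\Big(1-\frac{2+\log N}N\Big)\log\frac1{1-q}.
\]
Hence, uniformly in $k$ and $\theta$,
\begin{equation}\label{eq:KL}
W\le(1+o(1))(1-e^{-\theta}).
\end{equation}

For the lower bound, first fix $\theta$ and an integer $H\ge4$. We begin with a truncated
sequential probability ratio test \cite{Wald}. Take up to $H^3$ steps of length $H^{-2}$, and stop
for good if $L_j\le e^{-\theta}$. If this phase ends with $L_j\ge e^{H/2}$, continue with the rule
of Lemma~\ref{lem:tower}, using $K=N$, $u=H$ and $\log^*N$ steps. For large $N$ this takes at most
$k$ steps in all.

Since $1/L_j$ is a $\Q_1$-martingale, the rule stops for good with $\Q_1$-probability at most
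$e^{-\theta}$. Together with \eqref{eq:step}, this gives
\[
\Q_1(L\ge N)\ge1-e^{-\theta}-8/H-8H^{-1/3}.
\]
By \eqref{eq:wald}, the mean length of the first phase under $\Q_0$ is at most
\[
\theta+\EQ_0\max_{j\le H^3}|Z_j|\le\theta+(H^3\,\EQ_0Z_1^4)^{1/4}\le\theta+(25/H)^{1/4}.
\]
The second phase adds at most $3He^{-H/2}$. Apply \eqref{eq:thin} and let $H\to\infty$. This shows
that $W\to1-e^{-\theta}$ for each fixed $\theta$.

If $\theta$ varies, pass to a subsequence on which it converges in $[0,\infty]$. A positive limit
is handled by monotonicity in $\theta$. If the limit is zero, \eqref{eq:thin} gives
$\liminf W/\theta\ge(1-e^{-\theta'})/\theta'$ for every fixed $\theta'>0$, and we let
$\theta'\to0$.

\textbf{Part (c):}
Here $\ell_k(N)$ is bounded, so $W\asymp\min\{1,\theta\}$ by \eqref{eq:2theta} and
\eqref{eq:crude}. If $\theta\to\infty$, then $W\to1$ by Lemma~\ref{lem:tower} with $u=\theta/3$.
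The converse follows from \eqref{eq:KL}.

Now fix $\theta$ and put $D=\{L\ge N\}$. Suppose that along a subsequence there are rules with
$\EQ_0T\le\theta$ and $\Q_1(D)\to1-e^{-\theta}$. Then $\Q_0(D)\to0$ and
$\EQ_0[L;D^c]\to e^{-\theta}$. Moreover,
\[
\EQ_0[-\log L;D^c]=\EQ_0T+\EQ_0[\log L;D]\le\theta+(\log N)/N .
\]
These facts give $\EQ_0[\phi(e^\theta L);D^c]\to0$, so $L\to e^{-\theta}$ in $\Q_0$-probability. By
the conditional Markov inequality, for each $j$,
\begin{equation}\label{eq:nodip}
\Q_0(L_j\le e^{-\theta}/4)\le2\,\Q_0(L\le e^{-\theta}/2)\to0 .
\end{equation}

We claim that $L_j\to1$ in $\Q_0$-probability for every fixed $j$. Assume this for $j-1$, and let
$c>0$. A step of length $t\ge c$ has $Z\le-\theta-\log8$ with $\Q_0$-probability bounded below,
uniformly in $t$. So \eqref{eq:nodip} forces $\Q_0(t_j\ge c)\to0$, and the claim follows by
induction.

For fixed $m$ we thus have $\Q_1(L_m\ge2)=1-\EQ_0[L_m;L_m<2]\to0$. On $D\cap\{L_m<2\}$, the last
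$k-m$ steps multiply the likelihood ratio by at least $N/2$. Lemma~\ref{lem:converse}, applied
conditionally on the first $m$ steps, gives
\[
\Q_1(D)\le o(1)+\frac{2\theta}{\ell-3\sqrt\ell},\qquad \ell=\ell_{k-m}(N/2).
\]
Since $k\le\log^*N+O(1)$, we can make $\liminf\ell$ as large as we wish by choosing $m$ large. This
contradicts $\Q_1(D)\to1-e^{-\theta}$. \hfill$\square$

For Corollary~\ref{cor:main}, note that every subsequence has a further subsequence in one of the
cases (a)--(c), and that $W\asymp\min\{1,\theta/\ell_k(N)\}$ in each case. For bounded $s$,
$(1-W)^s\to0$ means $W\to1$. For $s\to\infty$, it means $sW\to\infty$. All three parts now follow
from Theorems~\ref{thm:risk} and~\ref{thm:value}, using \eqref{eq:power} for (iii).

\subsection{Proof of Theorem~\ref{thm:agnostic}}

\textbf{False discoveries:}
Let $V(n)$ count the zero components with $z_i^*\ge n$. For these components $z_{i,j}=w_{i,j}$, so
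$V(n)$ is binomial with mean at most $\frac p2\sum_{j\ge1}e^{-(n+j)^2/2}\le pe^{-n^2/2}$.

Given $\varepsilon\in(0,1)$, choose $n_0$ with $\sum_{n\ge n_0}e^{-\delta n^2/2}\le\varepsilon^2$.
By Markov's inequality, with probability at least $1-\varepsilon$ we have $V(n)<\varepsilon B(n)$
for all $n\ge n_0$. If $|S|=o(p)$, Chebyshev's inequality gives $V(n)+|S|<B(n)$ for all $n<n_0$,
with probability tending to one. On these events, either $\Sh=\emptyset$, or $\hat n\ge n_0$ and
$\FDP<\varepsilon$. The second alternative is impossible if $x=0$. This proves the assertion on
$\FDP$ and the first assertion of (ii).

\textbf{Non-discoveries:}
Assume the conditions of (i), and define
\[
b_1=\min\Big\{\frac{\mu^2}{2+10\delta},\log N\Big\},\qquad b_{j+1}=\min\{e^{b_j},\log N\}.
\]
Then $b_1\to\infty$ and $b_1\ge\ell_k(N)$, so there is a first $J\le k$ with $b_J=\log N$. For
$j\le J$ and large $p$ we have $b_j\ge2^{j-2}b_1\ge2^j$. In particular $J=O(\log\log N)$.

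Put $\zeta_j=\sqrt{(2+4\delta)b_j}$ and $\kappa=\sqrt{2+6\delta}-\sqrt{2+4\delta}$. Let $G$ be the
event that, for every $j<J$, at most $pe^{-(1+\delta)b_j}$ zero components have
$w_{i,j}\ge\zeta_j$. By Markov's inequality, $\PP(G^c)\le\sum_{j<J}e^{-\delta b_j}\to0$. Call
$i\in S$ \emph{good} if $w_{i,j}\ge-\kappa\sqrt{b_j}$ for all $j\le J$. This fails with probability
at most $\sum_{j\le J}e^{-\kappa^2b_j/2}\to0$. So the fraction of $S$ that is good tends to one in
probability.

We claim that on $G$, for large $p$, every good $i$ has $\mu^2\gamma_{i,j}\ge(2+6\delta)b_j$, and
hence $z_{i,j}\ge\zeta_j$, for all $j\le J$. For $j=1$ this holds because
$(1-\delta)(2+10\delta)\ge2+6\delta$. Suppose it holds for some $j<J$, and put
$A=\min\{N,e^{(1+\delta)b_j}\}$. Then $r_{i,j}/p\le1/N+e^{-(1+\delta)b_j}\le2/A$, so
\[
\gamma_{i,j+1}\ge\frac{\delta\,2^{-j}A}{\log^2(e^2A/2)}\ge\frac{\delta A}{4b_j^3}\ge b_{j+1}.
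\]
For the last inequality, use $b_j,b_{j+1}\le\log N$ if $A=N$, and use $b_{j+1}\le e^{b_j}$ and
$b_j\ge b_1\to\infty$ otherwise. Since $\mu\to\infty$, the claim follows.

Let $n_1=\lceil\sqrt{2\log(2N)/(1-\delta)}\,\rceil$, so that $B(n_1)\le s/2$. Since
$2+4\delta>2/(1-\delta)$, on $G$ every good $i$ has $z_i^*\ge\zeta_J-J\ge n_1$ for large $p$. With
probability tending to one, therefore, $\hat n\le n_1$ and $\Sh$ contains every good component.
This proves (i).

\textbf{Detection:}
Let $i$ be the element of $S$ with the smallest rank $r$ at step 1. Raising the non-zero entries
can only decrease this smallest rank. So $r$ is stochastically at most the minimum of a uniformly
random $s$-subset of $\{1,\dots,p\}$, which has mean $(p+1)/(s+1)\le p/s$. Fix $\omega\ge1$. With
probability at least $1-1/\omega$ we have $r/p\le\omega/s$, and then
\[
\gamma_{i,2}\ge\frac\delta2\,h\big(\min\{1,\omega/s\}\big)\ge\frac{\delta s}{\omega\log^2(e^2p)} .
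\]
On this event $\mu^2\gamma_{i,2}/\log p\to\infty$, and $w_{i,2}$ is standard normal given step 1.
So with probability at least $1-1/\omega-o(1)$ we have
$z_i^*\ge n_2=\lceil\sqrt{2\log p/(1-\delta)}\,\rceil$. Since $B(n_2)\le1$, this implies
$\Sh\neq\emptyset$. Letting $\omega\to\infty$ completes the proof. \hfill$\square$

\section{Concluding Remarks}\label{sec:conclusion}

Each additional step replaces the required signal-to-noise ratio by roughly its logarithm, until
about $\log^*(p/s)$ steps have been used. Beyond that point the risks settle at $e^{-\mu^2/2}$ and
$e^{-s\mu^2/2}$. This settles, for $s=o(p)$, the question of lower bounds raised in \cite{HCN}.

Several matters remain open. When $k-\log^*(p/s)$ is bounded, Theorem~\ref{thm:risk} identifies the
risks through $W$, but we have no closed form for $W$. For detection with $s$ and $\mu$ unknown,
Theorem~\ref{thm:agnostic} is within a factor $\log^3p$ of the optimal value of $s\mu^2$, and we do
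not know how much of this loss is necessary. We have not treated exact support recovery or the
rates at which vanishing risks decay. Finally, the results are asymptotic and involve very slowly
growing functions, so they may be inaccurate at practical dimensions. We report no simulations.

\appendices
\section{Auxiliary Material}

The first lemma compares sampling with and without replacement. Related estimates appear in
\cite{Bobkov}.

\begin{lemma}\label{lem:symmetric}
Let $M_1,\dots,M_p\ge0$ have mean $\bar M$, and let $v=p^{-1}\sum_i(M_i-\bar M)^2$. For
$1\le s\le p/2$,
\[
e_s(M)\ge\min\{1,\bar M\}^s-3s^2v/p .
\]
The same holds with $v$ replaced by the larger quantity $p^{-1}\sum_i(M_i-1)^2$.
\end{lemma}

\begin{proof}
If $\bar M>1$, divide $M$ by $\bar M$, which increases neither $e_s$ nor $v$. So assume
$\bar M\le1$. Let $I_1,I_2,\dots$ be drawn without replacement from $\{1,\dots,p\}$, and let
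$1\le j<s$. An independent uniform index lies in $\{I_1,\dots,I_j\}$ with probability $j/p$. Hence
\[
\bar Me_j=\Big(1-\frac jp\Big)e_{j+1}+\frac jp\,\E[M_{I_1}^2M_{I_2}\cdots M_{I_j}] .
\]
By symmetry between $I_1$ and $I_{j+1}$,
\[
\bar Me_j-e_{j+1}=\frac j{2p}\,\E\big[(M_{I_1}-M_{I_{j+1}})^2M_{I_2}\cdots M_{I_j}\big].
\]
Given $I_1$ and $I_{j+1}$, Maclaurin's inequality bounds the mean of $M_{I_2}\cdots M_{I_j}$ by
$(p/(p-2))^{j-1}\le3$. Also $\E(M_{I_1}-M_{I_{j+1}})^2=2pv/(p-1)\le4v$. Therefore
\[
\bar M^s-e_s=\sum_{j=1}^{s-1}\bar M^{s-1-j}(\bar Me_j-e_{j+1})
\le\sum_{j=1}^{s-1}\frac{6jv}p\le\frac{3s^2v}p. \qedhere
\]
\end{proof}

The second lemma shows that amplitudes above $\mu$ cause no extra difficulty.

\begin{lemma}\label{lem:monotone}
Suppose a $k$-step rule with $T\le H$ and an event $D$ have $\Q_1(D)=q$, $\EQ_0T=c$ and
$\Q_0(D)=\alpha$. For every $\varepsilon>0$ there are a $k$-step rule and an event $D'$ with
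\[
T\le H+\varepsilon,\qquad \inf_{a\ge1}\Q_a(D')\ge q-\varepsilon,\qquad
\EQ_0T\le c+\varepsilon,\qquad \Q_0(D')\le\alpha+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the pairs (rule, event) in which all step lengths are multiples of
$\varepsilon/(2k)$ and $T\le H+\varepsilon$. Round the given lengths up, and split off and ignore
the surplus. This produces a pair in $\mathcal G$ with the same $q$ and $\alpha$, and with
$\EQ_0T\le c+\varepsilon/2$.

Let $\mathcal C$ be the set of triples $(q',c',\alpha')$ for which some pair in $\mathcal G$ has
$\inf_{a\ge1}\Q_a(D)\ge q'$, $\EQ_0T\le c'$ and $\Q_0(D)\le\alpha'$. Randomization shows that
$\mathcal C$ is convex. Suppose $(q-\varepsilon,c+\varepsilon,\alpha+\varepsilon)\notin\mathcal C$.
By separation there are $\lambda_0,\lambda_1,\lambda_2\ge0$, not all zero, such that on
$\mathcal C$,
\[
\lambda_0q'-\lambda_1c'-\lambda_2\alpha'<\lambda_0q-\lambda_1(c+\varepsilon/2)-\lambda_2\alpha .
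\]
To reach a contradiction, it suffices to show that
\[
\lambda_0\Q_1(D)-\lambda_1\EQ_0T-\lambda_2\Q_0(D)=\EQ_0[(\lambda_0L-\lambda_2)\1_D-\lambda_1T]
\]
is maximized over $\mathcal G$ by a pair with $\Q_a(D)\ge\Q_1(D)$ for all $a\ge1$. If
$\lambda_0=0$, take $T=0$ and $D=\emptyset$.

Let $\lambda_0>0$. There are finitely many actions at each step, so backward induction gives a
policy that is optimal from every state. The state consists of the number of steps left, the length
used, and the current likelihood ratio $l$. Fix the first two, and let $g_a(l)$ be the
$\Q_a$-probability of $D$ when the policy starts from $l$. The continuation chosen at $l$ is a
function of the future increments, so it can also be used from any $l'$. Its value there is
$\lambda_0l'g_1(l)-C(l)$, where $C(l)$ does not depend on $l'$. Optimality at both $l$ and $l'$
gives $(l-l')(g_1(l)-g_1(l'))\ge0$. So $g_1$ is non-decreasing.

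We show that $g_a\ge g_1$ for $a\ge1$ by induction on the number of steps left. With no steps left
the two are equal. Otherwise, let $Z$ be the next observation and let $\tilde g_a$ denote the
corresponding functions after that step. Since $Z$ is stochastically increasing in $a$,
\[
g_a(l)=\EQ_a\tilde g_a(le^Z)\ge\EQ_a\tilde g_1(le^Z)\ge\EQ_1\tilde g_1(le^Z)=g_1(l). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{HCN} J.~Haupt, R.~Castro, and R.~Nowak, ``Distilled sensing: Adaptive sampling for sparse
detection and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~6222--6235, 2011;
arXiv:1001.5311.

\bibitem{Castro} R.~M. Castro, ``Adaptive sensing performance lower bounds for sparse signal
detection and support estimation,'' \emph{Bernoulli}, vol.~20, pp.~2217--2246, 2014.

\bibitem{CT} R.~M. Castro and E.~T\'anczos, ``Are there needles in a moving haystack? Adaptive
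sensing for detection of dynamically evolving signals,'' arXiv:1702.07899.

\bibitem{MN} M.~L. Malloy and R.~D. Nowak, ``Sequential testing for sparse recovery,'' \emph{IEEE
Trans. Inf. Theory}, vol.~60, 2014; arXiv:1212.1801.

\bibitem{XF} Y.~Xing and G.~Fellouris, ``Signal recovery with multistage tests and without sparsity
constraints,'' arXiv:2211.02764.

\bibitem{AAAK} A.~Agarwal, S.~Agarwal, S.~Assadi, and S.~Khanna, ``Learning with limited rounds of
adaptivity: Coin tossing, multi-armed bandits, and ranking from pairwise comparisons,'' in
\emph{Proc. COLT}, PMLR vol.~65, pp.~39--75, 2017.

\bibitem{JSXC} T.~Jin, J.~Shi, X.~Xiao, and E.~Chen, ``Efficient pure exploration in adaptive round
model,'' in \emph{Proc. NeurIPS}, 2019.

\bibitem{PY} Y.~Peng and Q.~Yang, ``Feedback rounds and query costs in sparse product pure
exploration,'' arXiv:2611.33245.

\bibitem{ACR} K.~Abraham, I.~Castillo, and E.~Roquain, ``Sharp multiple testing boundary for sparse
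sequences,'' arXiv:2109.13601.

\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under
Gaussian Models}. Springer, 2003.

\bibitem{BRH} E.~Bashan, R.~Raich, and A.~O. Hero, ``Optimal two-stage search for sparse targets
using convex criteria,'' \emph{IEEE Trans. Signal Process.}, vol.~56, 2008.

\bibitem{BH} Y.~Benjamini and Y.~Hochberg, ``Controlling the false discovery rate: A practical and
powerful approach to multiple testing,'' \emph{J. Roy. Statist. Soc. B}, vol.~57, pp.~289--300,
1995.

\bibitem{Wald} A.~Wald, \emph{Sequential Analysis}. Wiley, 1947.

\bibitem{Bobkov} S.~G. Bobkov, ``Generalized symmetric polynomials and an approximate de Finetti
representation,'' \emph{J. Theoret. Probab.}, vol.~18, 2005.

\end{thebibliography}

\end{document}
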